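\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Intersecting sets of symplectic forms]
{An Erd\H{o}s-Ko-Rado theorem for symplectic forms over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The symplectic forms on $\F_q^{2n}$ are a $q$-analogue of the perfect
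matchings on $2n$ points. We solve the Erd\H{o}s-Ko-Rado problem for them,
for every $n\geq 2$ and every prime power $q$. A set of symplectic forms
whose pairwise differences are degenerate contains at most a proportion
$1/(q^{2n-1}-1)$ of all symplectic forms. When $n\geq3$, the sets attaining
this bound are those obtained by prescribing $B(v,\cdot)$ for one non-zero
vector $v$. We also prove a cross-intersecting version and find the least
eigenvalue of the associated derangement graph.
\end{abstract}

\maketitle

\section{Main results}\label{sec:main}

For $n>2k$, the theorem of Erd\H{o}s, Ko and Rado~\cite{EKR} bounds the size
of an intersecting family of $k$-subsets of an $n$-set, and the largest
families are the stars, that is, those formed by all the $k$-subsets through
one point. Perfect matchings behave in the same way: a largest family of
perfect matchings of $K_{2n}$, any two of which share an edge, consists of
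the matchings through one edge. The purpose of this paper is to prove the
$q$-analogue of the latter statement, both the bound and the description of
the extremal families.

Let $V$ be a vector space of dimension $2n$ over $\F_q$, and let $X$ be the
set of \emph{symplectic} (non-degenerate alternating) forms on $V$. Thus $X$
is the coset space $\GL_{2n}(q)/\Sp_{2n}(q)$, just as the set of perfect
matchings is $\Sym(2n)/(\Sym(2)\wr\Sym(n))$. For a bilinear form $B$ and
$v\in V$ we write $Bv$ for the functional $B(v,\cdot)\in V^*$. Two forms
$B,B'\in X$ \emph{intersect} if $Bv=B'v$ for some $v\neq0$ or, equivalently,
if $B-B'$ is degenerate. A subset of $X$ is \emph{intersecting} if any two of
its members intersect. The obvious examples are the \emph{stars}
\[
S(v,\varphi)=\{B\in X\mid Bv=\varphi\},
\]
where $v\in V$ and $\varphi\in V^*$ are non-zero and $\varphi(v)=0$. Each
star has cardinality
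\[
s=\frac{|X|}{q^{2n-1}-1}=q^{n(n-1)}\prod_{i=1}^{n-1}(q^{2i-1}-1).
\]

\begin{theorem}\label{main}
Let $n\geq2$, let $q$ be a prime power and let $F\subseteq X$ be
intersecting. Then $|F|\leq s$. Equality holds if and only if
\begin{enumerate}
\item $F$ is a star, or
\item $n=2$ and $F$ consists of the symplectic forms having a prescribed
non-zero restriction to a hyperplane of $V$.
\end{enumerate}
\end{theorem}

For $n\geq3$ we obtain this from a statement about two sets.

\begin{theorem}\label{cross}
Let $n\geq3$ and let $F,F'\subseteq X$ be such that every member of $F$
intersects every member of $F'$. Then $|F||F'|\leq s^2$, with equality if and
only if $F=F'$ is a star.
\end{theorem}

\subsection{Erd\H{o}s-Ko-Rado-type theorems for matchings and for matrices}

The theorem on perfect matchings quoted above is due to Meagher and
Moura~\cite{MM}, and algebraic proofs were given by Godsil and
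Meagher~\cite{GM} and by Lindzey~\cite{Li1}. The space
$\GL_{2n}(q)/\Sp_{2n}(q)$ carries a commutative association scheme, whose
character table was studied by Bannai, Kawanaka and Song~\cite{BKS}. The
problem of carrying the Erd\H{o}s-Ko-Rado theory of perfect matchings over to
this space was proposed by Lindzey~\cite{Li2}.

The parallel passage from permutations to invertible matrices is much better
understood. Spiga~\cite{Sp} classified the largest intersecting sets of
$\PGL_n(q)$. Ernst and Schmidt~\cite{ES} and Ellis, Kindler and
Lifshitz~\cite{EKL} proved $t$-intersection theorems for $\GL_n(q)$ with $n$
large, and Kelman, Lindzey and Sheinfeld~\cite{KLS} have recently obtained
forbidden intersection theorems with $t$ linear in $n$.

We know of two earlier results which bear directly on Theorem~\ref{main}.
First, Delsarte and Goethals~\cite{DG} found the eigenvalues of the scheme of
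\emph{all} alternating forms, and these give $|F|\leq q^{\binom{2n-1}{2}}$.
This exceeds $s$ by a factor of at least $q/(q-1)$, however large $n$ is.
Second, for $q$ even there exist Kerdock sets, that is, sets of $q^{2n-1}$
alternating forms with non-degenerate pairwise differences~\cite{DG,Ka}. They
yield the inequality $|F|\leq s$ through the clique-coclique bound, but not
the extremal sets. For $q$ odd and $n\geq3$, no Kerdock set is known to us.
Our proof does not use cliques and is the same in every characteristic.

\subsection{The derangement graph}

The \emph{derangement graph} $\Gamma$ has vertex set $X$, with $B$ and $B'$
adjacent when $B-B'$ is non-degenerate. Its independent sets are the
intersecting sets. Write $k_n$ for its valency, so that $k_1=q-2$, and put
$k_0=1$.

\begin{theorem}\label{least}
For $n\geq2$ we have
\[
k_n=q^{2n-2}(q^{2n-1}-2)\,k_{n-1}+q^{4n-7}(q^{2n-1}-q)\,k_{n-2},
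\]
and the least eigenvalue of $\Gamma$ is
$-q^{2n-2}k_{n-1}-(q-1)q^{4n-7}k_{n-2}$.
\end{theorem}

For a fixed $v$ the stars $S(v,\varphi)$ partition $X$, so
Theorem~\ref{main} also shows that $\Gamma$ has chromatic number
$q^{2n-1}-1$.

We do not treat sets whose differences have radicals of dimension at least
$2t$ with $t\geq2$. We also leave open the following projective variant.

\begin{question}
Let $n\geq3$. Is a largest set of symplectic polarities of
$\mathrm{PG}(2n-1,q)$, any two of which agree on a point, always obtained by
prescribing the image of one point?
\end{question}

\subsection{Comments on the proof and structure of the paper}

When $q>2$, the ratio bound for the adjacency matrix of $\Gamma$ is larger
than $s$. We therefore weight the edges so that the stars afford the least
eigenvalue. This method goes back to Wilson~\cite{Wi}, and it was applied to
derangement graphs by Ellis, Friedgut and Pilpel~\cite{EFP}, by Meagher,
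Spiga and Tiep~\cite{MST} and by Ernst and Schmidt~\cite{ES}. Here it is
enough to increase the weight of the edges joining a form to its scalar
multiples. The other eigenvalues are bounded by regarding $\Gamma$ as an
induced subgraph of an abelian Cayley graph, so the character table
of~\cite{BKS} is not needed.

Section~\ref{sec:stars} counts the neighbours of a form inside a star.
Section~\ref{sec:eigen} contains the eigenvalue estimates, the proof of
Theorem~\ref{least} and the inequality in Theorem~\ref{cross}. The extremal
sets are determined in Section~\ref{sec:extremal} for $n\geq3$, and the case
$n=2$ is dealt with in Section~\ref{sec:four}.

\section{Counting in a star}\label{sec:stars}

For a vector space $H$, let $\cA(H)$ be the space of alternating forms on
$H$, and put $\cA=\cA(V)$. We write $\rad D$ and $\rk D$ for the radical and
the rank of $D\in\cA(H)$; the rank is always even. Given
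$\varphi,\varphi'\in V^*$, the form $\varphi\wedge\varphi'$ maps $(x,y)$ to
$\varphi(x)\varphi'(y)-\varphi(y)\varphi'(x)$. The number of symplectic forms
in dimension $2n$ is
\[
x_n=q^{n(n-1)}\prod_{i=1}^{n}(q^{2i-1}-1).
\]

\begin{lemma}\label{reduce}
Let $v\in V$ and $\varphi\in V^*$ be non-zero with $\varphi(v)=0$. Put
$H=\ker\varphi/\langle v\rangle$ and $Z=\{B\in\cA\mid Bv=\varphi\}$. Each
$B\in Z$ induces a form $\bar B\in\cA(H)$, and the following hold.
\begin{enumerate}
\item $B$ is non-degenerate if and only if $\bar B$ is.
\item The map $B\mapsto\bar B$ is onto $\cA(H)$. Its fibres are cosets of the
space $K=\{\varphi\wedge\varphi'\mid\varphi'(v)=0\}$, which has order
$q^{2n-2}$.
\end{enumerate}
In particular, $|S(v,\varphi)|=q^{2n-2}x_{n-1}=s$.
\end{lemma}

\begin{proof}
Choose $u$ with $\varphi(u)\neq0$. Then $\langle v,u\rangle$ is
non-degenerate for $B$, and its orthogonal complement is a complement to
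$\langle v\rangle$ in $\ker\varphi$. This gives~(1). For~(2), note that $Z$
is a coset of $\cA(V/\langle v\rangle)$, and that $K$ is the kernel of the
restriction map from $\cA(V/\langle v\rangle)$ onto $\cA(H)$.
\end{proof}

From now on $n\geq2$, and we set
\[
\alpha=q^{2n-2}k_{n-1},\qquad \gamma=q^{4n-7}k_{n-2},\qquad
\beta=\alpha+\gamma.
\]

\begin{lemma}\label{count}
Let $B\in X$. The number of neighbours of $B$ in $S(v,\varphi)$ is $0$ if
$Bv=\varphi$, it is $\alpha$ if $Bv=\lambda\varphi$ for some $\lambda\neq1$,
and it is $\beta$ if $Bv\notin\langle\varphi\rangle$.
\end{lemma}

\begin{proof}
The first case is clear. In the second case, apply Lemma~\ref{reduce} to
$B$, $B'$ and $B-B'$, where $B'v=\varphi$. It shows that $B'$ is a neighbour
of $B$ in $X$ precisely when $\bar B'$ and $\bar B-\bar B'$ are
non-degenerate, and that there are $q^{2n-2}k_{n-1}$ such forms.

For the third case we use an elementary fact. Let $D$ be an alternating form
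on an even-dimensional space $H\oplus\langle e\rangle$. Then $D$ is
non-degenerate if and only if $\rad(D|_H)$ is a $1$-space $\langle r\rangle$
and $D(e,r)\neq0$.

Suppose that $Bv\notin\langle\varphi\rangle$. Then
$H_1=\ker\varphi/\langle v\rangle$ and
$H_2=\ker(Bv-\varphi)/\langle v\rangle$ are distinct hyperplanes of
$V/\langle v\rangle$. Their intersection $H$ has dimension $2n-3$ and is a
hyperplane of $\ker(Bv)/\langle v\rangle$. Hence $B$ induces on $H$ a form
$b$ with $1$-dimensional radical. Let $m$ be the number of $E\in\cA(H)$ such
that $E$ and $b-E$ both have $1$-dimensional radicals. Write
$H_i=H\oplus\langle e_i\rangle$, and lift a basis of $H$ and the vectors
$e_1,e_2$ to $V$. A form $B'$ with $B'v=\varphi$ is specified by choosing
freely its restriction $E$ to $H$, the two functionals $B'(e_i,\cdot)$ on
$H$, and the scalar $B'(e_1,e_2)$. By Lemma~\ref{reduce}, we need $B'$ to be
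non-degenerate on $H_1$ and $B-B'$ to be non-degenerate on $H_2$. So the
number of neighbours is
\begin{equation}\label{eq:beta}
m\cdot\bigl(q^{2n-4}(q-1)\bigr)^2\cdot q=q^{4n-7}(q-1)^2m.
\end{equation}

We now compute $k_{n-1}$ in terms of $m$. Extend $b$ to a symplectic form
$b_0$ on a space $H\oplus\langle e_0\rangle$. We count the forms $D$ on this
space with $D$ and $b_0-D$ non-degenerate. There are $m$ choices for
$E=D|_H$; say $\rad E=\langle r_1\rangle$ and
$\rad(b-E)=\langle r_2\rangle$. The functional $\xi=D(e_0,\cdot)$ on $H$ must
satisfy $\xi(r_1)\neq0$ and $\xi(r_2)\neq b_0(e_0,r_2)$. If $r_1$ and $r_2$
are independent, there are $q^{2n-5}(q-1)^2$ choices for $\xi$. Otherwise
both radicals equal $\rad b$, so $b_0(e_0,r_2)\neq0$ and there are
$q^{2n-4}(q-2)=q^{2n-5}((q-1)^2-1)$ choices. Passing to $H/\rad b$, we see
that the latter happens for exactly $k_{n-2}$ forms $E$. Thus
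\[
k_{n-1}=q^{2n-5}\bigl((q-1)^2m-k_{n-2}\bigr).
\]
Multiplying by $q^{2n-2}$ shows that the number in Eq.~\eqref{eq:beta} is
$\alpha+\gamma$.
\end{proof}

Fixing $B$ and $v$ and summing over $\varphi$, we obtain
\begin{equation}\label{eq:rec}
k_n=(q-2)\alpha+(q^{2n-1}-q)\beta=(q^{2n-1}-2)\alpha+(q^{2n-1}-q)\gamma,
\end{equation}
which is the recurrence in Theorem~\ref{least}.

\begin{lemma}\label{alpha}
If $n\geq3$, then $\alpha>2s/5$.
\end{lemma}

\begin{proof}
Put $d_i=k_i/x_i$, so that $\alpha/s=d_{n-1}$. In dimension $4$ we have
$\beta=q(q-1)^2$, and Eq.~\eqref{eq:rec} gives
\[
d_2\geq\frac{(q^3-q)\,q(q-1)^2}{q^2(q-1)(q^3-1)}
=\frac{q^2-1}{q^2+q+1}\geq\frac37.
\]
For $i\geq3$ the same equation gives
$d_i\geq d_{i-1}\bigl(1-1/(q^{2i-1}-1)\bigr)$, and
$q^{2i-1}-1\geq31\cdot4^{i-3}$. Therefore
$d_{n-1}\geq\frac37\bigl(1-\frac4{93}\bigr)>\frac25$.
\end{proof}

\section{Eigenvalues and the bound}\label{sec:eigen}

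We work in $\mathbb{R}^X$ with its standard inner product. Let $\chi_F$ be
the characteristic vector of $F\subseteq X$, let $\one=\chi_X$, and let $U$
be the span of the characteristic vectors of the stars. Note that
$\one\in U$. Let $A$ be the adjacency matrix of $\Gamma$.

Fix a non-trivial additive character $\psi$ of $\F_q$. The pairing
$\langle B,u\wedge w\rangle=B(u,w)$ identifies $\Lambda^2V$ with the dual of
$\cA$. Hence the characters of the additive group $\cA$ are the maps
$\psi_C(B)=\psi(\langle B,C\rangle)$ with $C\in\Lambda^2V$. We say that $C$
has rank $2j$ if $C=\sum_{i=1}^ju_i\wedge w_i$, where the $2j$ vectors
$u_i,w_i$ are independent. The next formula is due to Delsarte and
Goethals~\cite{DG}; we include a short proof.

\begin{lemma}\label{fourier}
If $C$ has rank $2j$, then $\sum_{B\in X}\psi_C(B)=\theta_j$, where
\[
\theta_j=(-1)^jq^{n(n-1)}\prod_{i=1}^{n-j}(q^{2i-1}-1).
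\]
\end{lemma}

\begin{proof}
We use induction on $j$, for all $n\geq j$ at once. The case $j=0$ is the
formula for $x_n$. Let $j\geq1$, take $v=u_1$ and split the sum over the
stars $S(v,\varphi)$. Each star is a union of cosets of the space $K$ of
Lemma~\ref{reduce}, so it contributes $0$ unless $\langle K,C\rangle=0$. This
condition says that
$\sum_i(\varphi(u_i)w_i-\varphi(w_i)u_i)\in\langle v\rangle$, that is,
$\varphi(u_i)=\varphi(w_i)=0$ for all $i\geq2$. For such $\varphi$, the
element $\sum_{i\geq2}u_i\wedge w_i$ has rank $2j-2$ over
$\ker\varphi/\langle v\rangle$. By Lemma~\ref{reduce} and induction, the star
contributes $-\theta_j\psi(\varphi(w_1))$. Finally, the sum of
$\psi(\varphi(w_1))$ over these non-zero functionals $\varphi$ is $-1$.
\end{proof}

\begin{lemma}\label{perp}
If $f\in U^\perp$, then $|f^TAf|\leq\theta_2\|f\|^2$. If moreover $n=2$, then
$f^TAf=\theta_2\|f\|^2$.
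\end{lemma}

\begin{proof}
The graph $\Gamma$ is an induced subgraph of the Cayley graph on $\cA$ with
connection set $X$. The characters $\psi_C$ form an orthogonal basis of
eigenvectors of this Cayley graph, with the eigenvalues in
Lemma~\ref{fourier}. Extend $f$ by zero to $\cA$. If $C=u\wedge w$ with
$u\ne0$, then $\psi_C$ is constant on each star $S(u,\varphi)$, so it is
orthogonal to $f$. Hence $f$ is a combination of the $\psi_C$ with $C$ of
rank at least $4$. Both claims follow, because $|\theta_j|\leq\theta_2$ for
$2\leq j\leq n$.
\end{proof}

For $n\geq3$ we shall use the estimates
\begin{equation}\label{eq:small}
q\gamma\leq q^{4n-6}x_{n-2}=\theta_2=\frac{s}{q^{2n-3}-1}\leq\frac s7.
\end{equation}

For $\lambda\in\F_q^*$ define the permutation matrix $P_\lambda$ by
$(P_\lambda f)(B)=f(\lambda^{-1}B)$, so that
$P_\lambda\chi_{S(v,\varphi)}=\chi_{S(v,\lambda\varphi)}$. Put
\[
W=A+\gamma\sum_{\lambda\neq0,1}P_\lambda.
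\]
This matrix is symmetric. Since $B$ and $\lambda B$ are adjacent for
$\lambda\neq0,1$, we have $W_{B,B'}=0$ whenever $B$ and $B'$ intersect.

\begin{proposition}\label{weighted}
We have $W\one=(q^{2n-1}-2)\beta\,\one$, and $W$ acts as $-\beta$ on
$U\cap\one^\perp$. If $n\geq3$, then every eigenvalue of $W$ on $U^\perp$ has
absolute value less than $\beta$.
\end{proposition}

\begin{proof}
Lemma~\ref{count} shows that $W\chi_S=\beta(\one-\chi_S)$ for every star $S$.
This gives the first two claims, since $X$ is a disjoint union of
$q^{2n-1}-1$ stars and all stars have the same size. It also shows that $U$,
and hence $U^\perp$, is $W$-invariant. Let $n\geq3$ and let $f\in U^\perp$ be
a unit vector. By Lemmas~\ref{alpha} and~\ref{perp} and
Eq.~\eqref{eq:small},
\[
|f^TWf|\leq\theta_2+q\gamma\leq\frac{2s}7<\alpha\leq\beta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{least}$]
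The recurrence is Eq.~\eqref{eq:rec}. The matrix
$\sum_{\lambda\neq0,1}P_\lambda$ preserves $U\cap\one^\perp$. It acts as
$q-2$ on the vectors fixed by every $P_\lambda$, and as $-1$ on their
orthogonal complement. Thus every eigenvalue of $A$ on $U\cap\one^\perp$ is
either $-\beta-(q-2)\gamma=-\alpha-(q-1)\gamma$ or $-\beta+\gamma=-\alpha$.
The first value occurs, because
$\sum_{\lambda\ne0}\chi_{S(v,\lambda\varphi)}$ is not constant. On $U^\perp$
the eigenvalues of $A$ are positive if $n=2$, and they are at least
$-\theta_2>-\alpha$ if $n\geq3$.
\end{proof}

The following is the usual two-set form of the ratio bound, applied to $W$.

\begin{proposition}\label{bound}
Under the hypotheses of Theorem~$\ref{cross}$ we have $|F||F'|\leq s^2$. If
equality holds, then $F=F'$ and $\chi_F\in U$.
\end{proposition}

\begin{proof}
We may assume that $F$ and $F'$ are non-empty. Write $\chi_F=a\one+f$ and
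$\chi_{F'}=a'\one+f'$ with $f,f'\in\one^\perp$, so that $a=|F|/|X|$ and
$a'=|F'|/|X|$. Since $\chi_F^TW\chi_{F'}=0$, Proposition~\ref{weighted} gives
\[
(q^{2n-1}-2)\beta\,aa'|X|=-f^TWf'\leq\beta\|f\|\|f'\|
=\beta|X|\sqrt{aa'(1-a)(1-a')}.
\]
Moreover $\sqrt{(1-a)(1-a')}\leq1-\sqrt{aa'}$, with equality only if $a=a'$.
Hence $\sqrt{aa'}\leq1/(q^{2n-1}-1)$, which is the required bound.

In the case of equality, $a=a'$ and $\|Wf'\|=\beta\|f'\|$. So $f'\in U$ and
$Wf'=-\beta f'$. Then $f^Tf'=\|f\|\|f'\|$ and $\|f\|=\|f'\|$, whence $f=f'$.
\end{proof}

\section{The extremal sets: dimension at least six}\label{sec:extremal}

Throughout this section $n\geq3$, and $F$ is an intersecting set with
$|F|=s$. By Proposition~\ref{bound} we have $\chi_F\in U$. We first show
that, seen from any of its members, $F$ has the same statistics as a star.
(Compare the study of inner distributions by Meagher and Sin~\cite{MS}.)

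\begin{lemma}\label{local}
Let $\mathcal{O}\subseteq X\times X$ be $\GL(V)$-invariant, let $B\in F$ and
let $S$ be a star containing $B$. Then $F$ and $S$ contain equally many forms
$B'$ with $(B,B')\in\mathcal{O}$.
\end{lemma}

\begin{proof}
Let $M$ be the $0$-$1$ matrix of $\mathcal{O}$. For $D\in X$, the number
$(M\chi_{S(v,\varphi)})(D)$ depends only on the $\GL(V)$-orbit of
$(D,v,\varphi)$. Writing $\varphi=Dw$, we have $D(w,v)=0$. By Witt's theorem
there is one orbit with $Dv=\lambda\varphi$ for each $\lambda\in\F_q^*$, and
one further orbit, in which $v$ and $w$ are independent. So there are
constants $c$ and $c_\lambda$ such that
\[
M\chi_{S'}=c\one+\sum_{\lambda\neq0}c_\lambda P_\lambda\chi_{S'}
\]
for every star $S'$. Now $\chi_F$ is a linear combination of the
$\chi_{S'}$, and the coefficients add up to $1$ because $|F|=s$. Hence the
same identity holds with $F$ in place of $S'$. Neither $F$ nor $S$ contains
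$\lambda B$ for $\lambda\neq1$. Therefore
$(M\chi_F)(B)=c+c_1=(M\chi_S)(B)$.
\end{proof}

Fix $B\in F$. By a \emph{line} we mean a $2$-dimensional subspace of $V$. The
symbol $\perp$ now refers to $B$. A line is \emph{isotropic} if $B$ vanishes
on it, and \emph{hyperbolic} otherwise. For each line $L$ choose a basis
$a,b$ and put $\omega_L=Ba\wedge Bb$. This form has rank $2$ and radical
$L^\perp$, and every form of rank $2$ is a multiple of a unique $\omega_L$.

For $t\neq0$, a vector $x$ lies in $\rad(\omega_L+tB)$ if and only if
$tx=B(b,x)a-B(a,x)b$. This forces $x\in L$, and for $x\in L$ the right-hand
side equals $-B(a,b)x$. Thus, for $t\neq0$,
\begin{equation}\label{eq:rank}
\rk(\omega_L+tB)=
\begin{cases}
2n-2&\text{if }t=-B(a,b),\\
2n&\text{otherwise}.
\end{cases}
\end{equation}
The first case occurs only when $L$ is hyperbolic.

Let $\ell_0$ be the number of isotropic lines in $z^\perp$, where $z\neq0$.
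By Witt's theorem, it does not depend on $z$. The number of isotropic lines
through $z$ is $r_0=(q^{2n-2}-1)/(q-1)$. The next lemma is the main step of
the classification.

\begin{lemma}\label{space}
Let $\cW$ be a subspace of $\cA$ containing $B$. Suppose that
\begin{enumerate}
\item $\omega_R\in\cW$ for at least $r_0$ isotropic lines $R$, and
\item there are at least $\ell_0$ lines on which every member of $\cW$
vanishes.
\end{enumerate}
Then every coset of $\langle B\rangle$ in $\cW$ contains a form of rank at
most $2$.
\end{lemma}

\begin{proof}
Let $\nu(\cW)$ be the number of pairs $(x,y)\in V\times V$ with $D(x,y)=0$
for all $D\in\cW$. This is an increasing function of the number of lines on
which $\cW$ vanishes. By orthogonality of characters,
\[
\nu(\cW)=\frac1{|\cW|}\sum_{D\in\cW}\sum_{x,y\in V}\psi(D(x,y))
=\frac{q^{4n}}{|\cW|}\sum_{D\in\cW}q^{-\rk D}.
\]
Define the \emph{weight} of the coset $D+\langle B\rangle$ to be
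$\sum_{t\in\F_q}q^{-\rk(D+tB)}$. Then $\nu(\cW)$ is $q^{4n-1}$ times the
average weight of the cosets in $\cW$.

Since $\rk B\geq6$, a coset contains at most one form of rank at most $2$.
Put
\[
h=q^{-2}+(q^2+q-2)q^{-2n},\qquad \delta=(q^2-1)q^{-2n}.
\]
Using Eq.~\eqref{eq:rank}, we find the following weights.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ll}\hline
The coset contains&Weight\\\hline
$0$&$1+(q-1)q^{-2n}=h+(q^{2n-2}-1)\delta$\\
$t\omega_L$, with $t\neq0$ and $L$ isotropic&$q^{-2}+(q-1)q^{-2n}=h-\delta$\\
$t\omega_L$, with $t\neq0$ and $L$ hyperbolic&$h$\\
no form of rank at most $2$&at most $q^{-3}$, hence less than $h$\\\hline
\end{tabular}
\end{center}
By~(1), there are at least $(q-1)r_0=q^{2n-2}-1$ cosets of the second kind in
$\cW$. So the average weight is at most $h$, and it is less than $h$ if a
coset of the fourth kind occurs.

For comparison, take $z\neq0$ and
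$\cW_0=\langle B\rangle\oplus(Bz\wedge V^*)$. The second summand consists of
the multiples of the forms $\omega_L$ with $z\in L$. Thus $\cW_0$ has exactly
$q^{2n-2}-1$ cosets of the second kind and none of the fourth, and its
average weight is exactly $h$. The lines on which $\cW_0$ vanishes are the
$\ell_0$ isotropic lines in $z^\perp$. By~(2) we have
$\nu(\cW)\geq\nu(\cW_0)$, so $\cW$ has no coset of the fourth kind.
\end{proof}

\begin{lemma}\label{point}
There is a non-zero $v\in V$ such that $B'v=Bv$ for every $B'\in F$ with
$\dim\rad(B-B')=2$.
\end{lemma}

\begin{proof}
Let $\cL$ be the set of isotropic lines $L$ such that $B+t\omega_L\in F$ for
some $t\neq0$. Let $\cR$ be the set of lines of the form $\rad(B-B')$ with
$B'\in F$, and let $\cR_0$ be the set of isotropic members of $\cR$. We
compare $F$ with a star $S=S(z,Bz)$.

By Eq.~\eqref{eq:rank}, for $L$ isotropic and $t\neq0$, the form
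$B+t\omega_L$ lies in $S$ if and only if $L\leq z^\perp$. So $S$ contains
$(q-1)\ell_0$ such forms. By Lemma~\ref{local} so does $F$, and hence
$|\cL|\geq\ell_0$.

By Witt's theorem, the number $c$ of forms $B'\in X$ with $\rad(B-B')=R$ is
the same for every isotropic line $R$. We check that $c>0$. Write
$V=E\oplus E^*$ with $B((x,\xi),(y,\eta))=\eta(x)-\xi(y)$. Let $g\in\GL(E)$
be a single unipotent Jordan block, and put
$B'((x,\xi),(y,\eta))=\eta(gx)-\xi(gy)$. The radical of $B-B'$ is the sum of
$\ker(g-1)$ and the annihilator of $(g-1)E$. This is a line, and it is
isotropic because $\ker(g-1)\leq(g-1)E$. Now $S$ contains $cr_0$ forms $B'$
for which $\rad(B-B')$ is an isotropic line. By Lemma~\ref{local} so does
$F$, and hence $|\cR_0|\geq r_0$.

Let $L\in\cL$ and $R\in\cR$, say $B+t\omega_L\in F$ with $t\neq0$, and
$R=\rad(B-B')$ with $B'\in F$. If $V=R\oplus L^\perp$, then
$(B-B')+t\omega_L$ is the orthogonal sum of the non-degenerate forms
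$t\omega_L|_R$ and $(B-B')|_{L^\perp}$. This is impossible, as $F$ is
intersecting. Thus the pairing of $L$ with $R$ given by $B$ is degenerate,
which means that $\omega_R$ vanishes on $L$. Consequently Lemma~\ref{space}
applies to the space $\cW$ spanned by $B$ and the forms $\omega_R$ with
$R\in\cR$.

Take $R_0\in\cR_0$ and $R\in\cR$. By Lemma~\ref{space}, the form
$\omega_{R_0}+\omega_R+tB$ has rank at most $2$ for some $t$. If $t\neq0$,
then $\omega_{R_0}+tB$ is non-degenerate, and the rank is at least $2n-2>2$.
So $t=0$, and hence $R_0\cap R\neq0$.

In particular, the lines in $\cR_0$ meet pairwise. Such lines either share a
non-zero vector or lie in a common $3$-space. Since $r_0>q^2+q+1$, they share
a non-zero vector $v$. A line not containing $v$ meets at most $q+1$ lines
through $v$. Therefore every line in $\cR$ contains $v$.
\end{proof}

\begin{lemma}\label{most}
Let $S=S(v,Bv)$ with $v\ne0$. At least $3s/4$ forms $B'\in S$ satisfy
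$\dim\rad(B-B')=2$.
\end{lemma}

\begin{proof}
Put $\varphi=Bv$, use the notation of Lemma~\ref{reduce}, and choose
$B'\in S$ uniformly at random. We estimate the probability that $B'u=Bu$.

If $u\notin\ker\varphi$, then $D\mapsto Du$ is injective on $K$, so the
probability is at most $q^{2-2n}$. Suppose that
$u\in\ker\varphi\setminus\langle v\rangle$, with image $\bar u$ in $H$. Since
$\bar B'$ is a uniformly random symplectic form on $H$, we have
$\bar B'\bar u=\bar B\bar u$ with probability $1/(q^{2n-3}-1)$. Given this,
$B'u-Bu$ is uniformly distributed on $\langle\varphi\rangle$, because
$\{Du\mid D\in K\}=\langle\varphi\rangle$.

Summing over $u$, the expected value of $|\rad(B-B')|$ is at most
\[
q+\frac{q^{2n-1}-q}{q(q^{2n-3}-1)}+\frac{q^{2n}-q^{2n-1}}{q^{2n-2}}
=q^2+\frac{q^{2n-2}-1}{q^{2n-3}-1}\leq q^2+q+1.
\]
The radical always has positive even dimension. Hence it has dimension at
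least $4$ with probability at most $(q+1)/(q^4-q^2)\leq1/4$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{cross}$]
By Proposition~\ref{bound}, it remains to show that the set $F$ of this
section is a star. Let $v$ be given by Lemma~\ref{point} and put
$S=S(v,Bv)$. By Lemmas~\ref{local} and~\ref{most}, at least $3s/4$ forms
$B'\in F$ satisfy $\dim\rad(B-B')=2$. They all lie in $S$, so
$|S\setminus F|\leq s/4$. By Lemmas~\ref{count} and~\ref{alpha}, each form in
$X\setminus S$ has more than $2s/5$ neighbours in $S$. One of these
neighbours lies in $F$, so the form itself does not. Thus $F\subseteq S$, and
$F=S$ since both sets have size $s$.
\end{proof}

\section{The extremal sets: dimension four}\label{sec:four}

\begin{proof}[Proof of Theorem~$\ref{main}$]
For $n\geq3$, apply Theorem~\ref{cross} with $F'=F$.

Let $n=2$. The Pfaffian is a quadratic form on the $6$-dimensional space
$\cA$, and its zeros are the degenerate forms. It defines the Klein quadric.
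The maximal totally singular subspaces are therefore of two kinds:
$\{D\mid Dv=0\}$ for a non-zero vector $v$, and $\{D\mid D|_H=0\}$ for a
hyperplane $H$.

Let $F$ be intersecting and let $B\in F$. The Pfaffian vanishes on the forms
$B'-B$ with $B'\in F$, and also on their pairwise differences. So these forms
span a totally singular subspace. It follows that $F$ is contained in a star
$S(v,Bv)$ or in a set $T=\{B'\in X\mid B'|_H=B|_H\}$. Both sets are
intersecting. A non-zero alternating form on $H$ has a $1$-dimensional
radical, so it has $q^3-q^2=s$ non-degenerate extensions to $V$. Hence
$|T|=s$, and the theorem follows.
\end{proof}

\end{document}
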